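# Spin conductivity of a binary Bose superfluid beyond the Bogoliubov theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy spin conductivity of a miscible binary Bose superfluid for arbitrary interaction strengths, masses, and densities. At leading order in frequency $\omega$ and temperature $T$, the spectrum is fixed by the equation of state and the Andreev-Bashkin drag density. For a dilute symmetric mixture, this gives the first correction to the Bogoliubov $\omega^3$ law in closed form. The $\omega^2$ law at the SU(2) point holds at any coupling, whereas that at the mean-field droplet threshold does not survive. At $T>0$, the regular part does not vanish in the dc limit. It is proportional to $T^7$ for a symmetric mixture, and we compute its coefficient in the dilute gas. Finally, we derive a microscopic inequality between the spin Drude and superfluid weights and show that three-fluid hydrodynamics saturates it. The resulting sum rule for the drag density requires neither weak coupling nor low temperature.

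## I. Introduction

In a homogeneous atomic gas, momentum conservation makes the mass conductivity trivial. The spin current is not conserved, so its ac response is sensitive to interactions [1] and can be measured with existing techniques [2]. Binary Bose superfluids are a natural target. They exhibit spin superfluidity [3], and they are expected to show the Andreev-Bashkin effect, in which one superflow entrains the other [4–7].

Sekino, Tajima, and Uchino [8] computed the spin conductivity of a $\mathbb Z_2$ symmetric mixture in the Bogoliubov theory. At $T=0$, they found a regular part proportional to $\omega^3$ in the miscible phase and to $\omega^2$ at its two boundaries. At $T>0$, they found $T\omega^2$ in the miscible phase. They also found that the spin Drude and superfluid weights coincide, and asked whether this remains true beyond their approximation. Aminov, Sokolik, and Lozovik [9] extended the one-loop calculation to asymmetric mixtures, with a phenomenological damping rate. Earlier, Romito, Lobo, and Recati [7] had related the drag at $T=0$ to the multiparticle part of the spin $f$-sum rule. To our knowledge, the spectrum itself has not been obtained beyond one loop.

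In this paper, we obtain three results.

1. We find the spectrum at small $\omega$ and $T$ to all orders in the interactions, without assuming a symmetry between the components [Eq. (9)].
2. We find the dc limit of the regular part, which is nonzero and arises from three-phonon processes [Eq. (19)].
3. We find the general relation between the two weights [Eqs. (26) and (29)]. They are equal for a symmetric mixture, which answers the question of Ref. [8], but they differ for a generic asymmetric mixture at $T>0$.

Our tools are standard. We use the quantum hydrodynamics of Landau and Khalatnikov [10], organized as an effective field theory [11], in its two-component form [6,12]. The appearance of a normal-fluid term in the Drude weight is known for superfluids with one conserved charge [13].

Section II introduces the model and our assumptions. Section III treats the regular part, Sec. IV treats the Drude weight, and Sec. V concludes. Units with $\hbar=k_{\rm B}=1$ are used.

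## II. Model

We consider a homogeneous three-dimensional mixture of bosons $\tau=\uparrow,\downarrow$ with masses $m_\tau$ and densities $n_\tau$ in a volume $V$. The interactions are short ranged and invariant under Galilean boosts, rotations, parity, and time reversal. Their strength is arbitrary. We make two assumptions about the phase.

**(A)** The only gapless excitations are the Goldstone modes of the two condensates, and they are described by a local derivative expansion.

**(B)** At $T>0$, the slowest motion obeys three-fluid hydrodynamics [4] with finite transport coefficients.

Assumption (B) is needed only in Sec. IV B. Below, "exact" means valid to all orders in the interactions within such a phase.

Let $\theta_\tau$ be the condensate phases, with $[n_\tau(\mathbf r),\theta_{\tau'}(\mathbf r')]=i\delta_{\tau\tau'}\delta(\mathbf r-\mathbf r')$. By (A), the low-energy Hamiltonian is

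$$
H=\int d\mathbf r\Big[\varepsilon(n_\uparrow,n_\downarrow)+\frac12\sum_{\tau\tau'}K_{\tau\tau'}(n_\uparrow,n_\downarrow)\nabla\theta_\tau\cdot\nabla\theta_{\tau'}+\cdots\Big],\tag{1}
$$

where $\varepsilon$ is the exact ground-state energy density. The omitted terms contain at least four factors of $\nabla\theta$ or at least two additional derivatives. Terms with one additional derivative are forbidden by parity and time reversal.

The currents are $\mathbf j_\tau=\sum_{\tau'}K_{\tau\tau'}\nabla\theta_{\tau'}$. Galilean invariance requires $\sum_\tau m_\tau\mathbf j_\tau=\sum_\tau n_\tau\nabla\theta_\tau$. Since $K$ is symmetric, this leaves one free function:

$$
K_{\tau\tau'}=\frac{n_\tau}{m_\tau}\delta_{\tau\tau'}-\rho_{\uparrow\downarrow}w_\tau w_{\tau'},\qquad w=\Big(\frac1{m_\uparrow},-\frac1{m_\downarrow}\Big).\tag{2}
$$

Here $\rho_{\uparrow\downarrow}(n_\uparrow,n_\downarrow)$ is the exact drag density at $T=0$.

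In the miscible phase, $K$ and $G_{\tau\tau'}=\partial^2\varepsilon/\partial n_\tau\partial n_{\tau'}$ are positive definite. The sound velocities $c_\alpha$ and the real two-component mode vectors $e_\alpha,\bar e_\alpha$ are defined by

$$
Ge_\alpha=c_\alpha\bar e_\alpha,\qquad K\bar e_\alpha=c_\alpha e_\alpha,\qquad e_\alpha\cdot\bar e_\beta=\delta_{\alpha\beta}.\tag{3}
$$

We label the branches $\alpha=d,s$ and take $c_d\ne c_s$. The expansion

$$
\begin{aligned}
\delta n_\tau&=\sum_{\mathbf k,\alpha}\sqrt{\frac{k}{2V}}\,e_{\alpha\tau}\,(b_{\mathbf k\alpha}+b^\dagger_{-\mathbf k\alpha})e^{i\mathbf k\cdot\mathbf r},\\
\nabla\theta_\tau&=\sum_{\mathbf k,\alpha}\sqrt{\frac{k}{2V}}\,\hat{\mathbf k}\,\bar e_{\alpha\tau}\,(b_{\mathbf k\alpha}-b^\dagger_{-\mathbf k\alpha})e^{i\mathbf k\cdot\mathbf r}
\end{aligned}\tag{4}
$$

brings the quadratic part of $H$ to the form $\sum c_\alpha k\,b^\dagger_{\mathbf k\alpha}b_{\mathbf k\alpha}$.

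### A. Optical spin conductivity

The response of $\mathbf J_s=\int d\mathbf r\,(\mathbf j_\uparrow-\mathbf j_\downarrow)$ to a uniform spin-dependent force has the real part $D_s^{\rm D}\delta(\omega)+\sigma_s^{\rm reg}(\omega)$. The Kubo formula for $\omega\neq0$ and the $f$-sum rule read [2]

$$
\begin{gathered}
\sigma_s^{\rm reg}(\omega)=\frac{1-e^{-\omega/T}}{6\omega V}\int dt\,e^{i\omega t}\langle\mathbf J_s(t)\cdot\mathbf J_s(0)\rangle,\\
D_s^{\rm D}+2\int_0^\infty d\omega\,\sigma_s^{\rm reg}=D_0\equiv\pi\sum_\tau\frac{n_\tau}{m_\tau}.
\end{gathered}\tag{5}
$$

With $m_r^{-1}=m_\uparrow^{-1}+m_\downarrow^{-1}$, Eq. (2) gives

$$
\mathbf j_\uparrow-\mathbf j_\downarrow=\sum_\tau w_\tau\Big(n_\tau-\frac{\rho_{\uparrow\downarrow}}{m_r}\Big)\nabla\theta_\tau .\tag{6}
$$

The term linear in the fields integrates to the phase windings, which we set to zero. The bilinear term integrates to $\frac12\sum\mathbf k\,M_{\alpha\beta}(b_{-\mathbf k\alpha}+b^\dagger_{\mathbf k\alpha})(b_{\mathbf k\beta}-b^\dagger_{-\mathbf k\beta})$, where

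$$
M_{\alpha\beta}=\sum_\tau w_\tau e_{\alpha\tau}\bar e_{\beta\tau}-\frac{w\cdot\bar e_\beta}{m_r}\sum_\tau e_{\alpha\tau}\frac{\partial\rho_{\uparrow\downarrow}}{\partial n_\tau}.\tag{7}
$$

Pair creation within one branch cancels under $\mathbf k\to-\mathbf k$. Defining $\Lambda_\pm=(M_{sd}\mp M_{ds})/2$ and the branch momenta $\mathbf P_\alpha=\sum_{\mathbf k}\mathbf k\,b^\dagger_{\mathbf k\alpha}b_{\mathbf k\alpha}$, we obtain

$$
\mathbf J_s=\sum_\alpha M_{\alpha\alpha}\mathbf P_\alpha+\sum_{\mathbf k}\mathbf k\big(\Lambda_+b^\dagger_{\mathbf kd}b^\dagger_{-\mathbf ks}+\Lambda_-b^\dagger_{\mathbf kd}b_{\mathbf ks}+{\rm h.c.}\big)+\cdots.\tag{8}
$$

## III. Regular part

We first let $\omega$ and $T$ tend to zero at fixed $T/\omega$, with $\omega>0$. For free phonons, the first term of Eq. (8) is conserved. The other two oscillate at the frequencies $c_\pm k$, where $c_\pm=|c_d\pm c_s|$. Equation (5) becomes

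$$
\sigma_s^{\rm reg}=\frac{\pi}{3\omega}\sum_{\nu=\pm}\int\frac{d\mathbf k}{(2\pi)^3}\,k^2\Lambda_\nu^2F_\nu\,\delta(\omega-c_\nu k).
$$

Here $F_+=1+f_d+f_s$, $F_-=|f_s-f_d|$, and $f_\alpha=1/(e^{c_\alpha k/T}-1)$. Integration gives

$$
\boxed{\;\sigma_s^{\rm reg}(\omega)=\frac{\omega^3}{12\pi}\sum_{\nu=\pm}\frac{\Lambda_\nu^2}{c_\nu^5}\,
\frac{\sinh\frac{\omega}{2T}}{\sinh\frac{c_d\omega}{2c_\nu T}\,\sinh\frac{c_s\omega}{2c_\nu T}}+O(\omega^5).\;}\tag{9}
$$

The error estimate follows from power counting [11]. All phonon momenta are of order $\omega$, and by Eq. (4) the fields $\delta n$ and $\nabla\theta$ scale as $\omega^2$. The higher-derivative terms in $H$ and $\mathbf J_s$ give corrections of relative order $\omega^2$. An additional phonon loop requires two additional fields, so it is of relative order $\omega^4$ up to logarithms. Short-wavelength fluctuations only renormalize the coefficients in Eq. (1), which already have their exact values. The leading term of Eq. (9) is therefore exact.

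Now consider a symmetric mixture, with $m_\tau=m$, $n_\tau=n/2$, and interactions invariant under $\uparrow\leftrightarrow\downarrow$. Write $\theta_{\uparrow,\downarrow}=\theta\pm\phi$ and $s_z=n_\uparrow-n_\downarrow$, and define

$$
y=1-\frac{4\rho_{\uparrow\downarrow}}{mn},\qquad y_1=\frac{d(ny)}{dn}.\tag{10}
$$

The sound velocities are $c_d^2=n\varepsilon_{nn}/m$ and $c_s^2=yn\varepsilon_{ss}/m$, where the subscripts denote derivatives with respect to $n$ and $s_z$. The bilinear current is $(s_z\nabla\theta+y_1\delta n\nabla\phi)/m$.

In the basis $(n,s_z)$, each mode vector has one nonzero component, with $e_d^2=n/mc_d$, $e_s^2=yn/mc_s$, and $\bar e_\alpha=1/e_\alpha$. Hence $M_{sd}=e_s/me_d$, $M_{ds}=y_1e_d/me_s$, and

$$
M_{dd}=M_{ss}=0,\qquad\Lambda_\pm^2=\frac{(yc_d\mp y_1c_s)^2}{4m^2y\,c_dc_s}.\tag{11}
$$

Thus it is not enough to insert the exact sound velocities into the Bogoliubov formula. The drag and its density derivative also enter the vertex.

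### A. Zero-temperature case

For a symmetric mixture at $T=0$, Eqs. (9) and (11) give

$$
\sigma_s^{\rm reg}(\omega\to0)=C\omega^3,\qquad C=\frac{(yc_d-y_1c_s)^2}{24\pi m^2y\,c_dc_s(c_d+c_s)^5}.\tag{12}
$$

**Dilute gas.** Let $a$ and $a_{\uparrow\downarrow}$ be the scattering lengths. We use the notation

$$
a_{d,s}=\frac{a\pm a_{\uparrow\downarrow}}2,\quad g_\alpha=\frac{4\pi a_\alpha}{m},\quad v_\alpha=\sqrt{\frac{g_\alpha n}m},\quad\gamma=r^2=\frac{g_s}{g_d}.
$$

Setting $y=y_1=1$ and $c_\alpha=v_\alpha$ in Eq. (12) reproduces the coefficient $C_{\rm B}$ in Eq. (19) of Ref. [8].

The next order would be a two-loop calculation in the microscopic theory. Equation (12) requires only one-loop static quantities, which are known. Appendix A gives, at fixed $r$,

$$
\begin{gathered}
\frac{C}{C_{\rm B}}\simeq1-\frac{8N(r)}{45(1+r)^2}\sqrt{\frac{na_d^3}{\pi}},\\
N(r)=244+557r+385r^2+668r^3+396r^4+540r^5+405r^6+45r^7.
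\end{gathered}\tag{13}
$$

For small $z=a_{\uparrow\downarrow}/a$, this reduces to

$$
\frac C{C_{\rm B}}\simeq1-\Big(144-\frac{904}{9}z+O(z^2)\Big)\sqrt{\frac{na^3}{8\pi}}.\tag{14}
$$

The correction is about $-9\%$ already at $na^3=10^{-5}$. It also breaks the symmetry of the Bogoliubov spectrum under $a_{\uparrow\downarrow}\to-a_{\uparrow\downarrow}$. A similar breaking was anticipated for the drag in Ref. [7].

**Mean-field droplet threshold.** At $a_{\uparrow\downarrow}=-a$, the velocity $v_d$ vanishes, but quantum fluctuations keep the compressibility finite [14,15]. With $\tilde v^2=4\pi an/m^2$, Appendix A gives $c_d\simeq4(na^3/\pi)^{1/4}\tilde v$, while $c_s\simeq\tilde v$. Equation (12) therefore still applies:

$$
\sigma_s^{\rm reg}(\omega\to0)\simeq\Big(\frac{\pi}{na^3}\Big)^{1/4}\frac{\omega^3}{96\pi m^2\tilde v^5}.\tag{15}
$$

The density branch is linear for $k\ll mc_d$, so Eq. (15) holds for $\omega\ll mc_d\tilde v$. The Bogoliubov $\omega^2$ law describes only an intermediate range above this scale.

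**SU(2) point.** Let the interactions be spin independent and of any strength. The ground state is then fully polarized [16], and for a balanced mixture we take the polarization along $x$. The spin current flips exactly one spin of this state, so every excited state that it reaches contains exactly one magnon.

Here $\varepsilon_{ss}=0$, and the term in $(\nabla s_z)^2$ must be kept. Spin rotation symmetry fixes its coefficient. The polarization direction $\hat{\mathbf S}$ has azimuth $-2\phi$ and $\hat S_z=s_z/n$, so the gradient energy is

$$
\frac{yn}{8m}(\nabla\hat{\mathbf S})^2\simeq\frac{yn}{2m}(\nabla\phi)^2+\frac{y}{8mn}(\nabla s_z)^2.
$$

This replaces $\varepsilon_{ss}$ by $yk^2/4mn$, and hence $c_s$ by $yk/2m$. Equation (11) then gives $\Lambda_+^2\simeq c_d/2mk$, from which $y$ has canceled.

The magnon energy is negligible beside the phonon energy, so $k=\omega/c_d$. Each further phonon costs a factor $\omega^2$ in amplitude, because the magnon-phonon coupling is of order $\omega^3$ and the energy denominators are of order $\omega$. We obtain

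$$
\sigma_s^{\rm reg}(\omega\to0)=\frac{\omega^2}{12\pi mc_d^3}.\tag{16}
$$

At this point the form found in Ref. [8] is exact. It contains the bare mass and the true sound velocity of the one-component fluid, and is independent of the drag.

### B. Finite-temperature case

For $\omega\ll T$, Eq. (9) reduces to

$$
\sigma_s^{\rm reg}\simeq\frac{T\omega^2}{6\pi c_dc_s}\sum_{\nu=\pm}\frac{\Lambda_\nu^2}{c_\nu^3},\tag{17}
$$

which generalizes Eq. (22) of Ref. [8]. However, Eq. (9) was derived at fixed $T/\omega$. The limit $\omega\to0$ at fixed $T$ needs a separate calculation.

**Symmetric mixture.** Since $M_{\alpha\alpha}=0$, every bilinear term in Eq. (8) oscillates. Integrating these terms in time with the free dynamics defines a bilinear operator $\mathbf X$. With the full dynamics,

$$
\mathbf J_s=\dot{\mathbf X}-\mathbf Y,
$$

where $\mathbf Y$ starts at cubic order in the fields.

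The variance $\langle\mathbf X^2\rangle/V$ is infrared finite, because it behaves as $\int d\mathbf k\,(T/k)^2$. The spectral weight of $\dot{\mathbf X}$ in the window $|\omega|<\delta$ is at most $\delta^2$ times this variance. By the Cauchy-Schwarz inequality, neither $\dot{\mathbf X}$ nor its cross term with $\mathbf Y$ contributes to the spectral density at $\omega\to0$. Therefore

$$
\sigma_s^{\rm reg}(0)=\frac1{6TV}\int dt\,\langle\mathbf Y(t)\cdot\mathbf Y(0)\rangle.\tag{18}
$$

At leading order in $T$, Eq. (18) can be evaluated with free phonons. No resummation of collisions is needed, since the slowly relaxing phonon occupations are even under $\uparrow\leftrightarrow\downarrow$ while $\mathbf Y$ is odd. The six fields give $T^{12}$, the space-time integral gives $T^{-4}$, and the prefactor gives $T^{-1}$. The leading term is thus of order $T^7$ at any coupling.

Appendix B evaluates it for the dilute gas. At leading order in $\sqrt{na^3}$, and for $T\to0$ at fixed $\gamma\ne0,1$,

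$$
\boxed{\;\sigma_s^{\rm reg}(0)=\frac{3(1+2\gamma)^2I+\gamma^3I_d(\gamma)}{16\pi^3(1-\gamma)^2}\,\frac{T^7}{m^3nv_s^{10}},\;}\tag{19}
$$

where

$$
I=288\,\zeta(3)\zeta(4)-168\,\zeta(7)\approx205.3 .
$$

The first term comes from three spin phonons. The second comes from two density phonons and one spin phonon, and $I_d\ge0$ is the double integral in Eq. (B7).

The dc limit is therefore strictly positive. For $\gamma$ and $|1-\gamma|$ of order unity, Eq. (19) exceeds Eq. (17) below $\omega\sim(na^3)^{1/4}T^3/(m\tilde v^2)^2$.

**Asymmetric mixture.** The first term of Eq. (8) is now present. Each branch has the normal density $\varrho_\alpha=\langle P_{\alpha,x}^2\rangle/TV=2\pi^2T^4/45c_\alpha^5$. With $\varrho=\varrho_d+\varrho_s$, this term splits into two uncorrelated parts:

$$
\sum_\alpha M_{\alpha\alpha}\mathbf P_\alpha=\frac{\sum_\alpha M_{\alpha\alpha}\varrho_\alpha}{\varrho}(\mathbf P_d+\mathbf P_s)+(M_{dd}-M_{ss})\frac{\varrho_s\mathbf P_d-\varrho_d\mathbf P_s}{\varrho}.\tag{20}
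$$

The first part is proportional to the total momentum and remains in the delta function. A common damping rate for all quasiparticles, as used in Ref. [9], would broaden this part too, which is not possible in a clean gas.

The second part relaxes through collisions between the branches. It adds a narrow central peak to $\sigma_s^{\rm reg}$, of total weight

$$
D_{\rm peak}=\pi(M_{dd}-M_{ss})^2\frac{\varrho_d\varrho_s}{\varrho}.\tag{21}
$$

Three-phonon rates scale as $T^5$, so we estimate the peak height to scale as $1/T$. We have not computed its coefficient.

## IV. Spin Drude weight

In this section the temperature is arbitrary, and $\rho_{\uparrow\downarrow}$ denotes the drag density at that temperature. Let $\Pi_{\tau\tau'}(q,\xi)$ be the transverse response of the mass currents at imaginary frequency $i\xi$. In terms of exact eigenstates with thermal weights $p_a$,

$$
\Pi_{\tau\tau'}(q,\xi)=\frac{m_\tau m_{\tau'}}{V}\sum_{a,b}\frac{(p_a-p_b)\,\omega_{ba}}{\omega_{ba}^2+\xi^2}\,{\rm Re}\big[\langle a|j_{\tau,x}(\mathbf q)|b\rangle\langle b|j^\dagger_{\tau',x}(\mathbf q)|a\rangle\big].\tag{22}
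$$

Here $\omega_{ba}=E_b-E_a$, $\mathbf q\perp\hat{\mathbf x}$, and the thermodynamic limit is taken first.

The two weights are limits of $D_0-\pi\,w^{\sf T}\Pi w$ [8,17]. The Drude weight $D_s^{\rm D}$ is obtained by taking $q\to0$ first. The superfluid weight $D_s^{\rm SF}$ is obtained by taking $\xi\to0$ first.

### A. Microscopic inequality

This subsection uses neither (A) nor (B). We require only that the limits exist and that $\Pi$ is continuous at $q=0$ for fixed $\xi>0$, as is usual for short-range forces.

The static limit defines the drag density and the normal densities $\rho_\tau^{\rm NF}$ [7]:

$$
\Pi(q\to0,0)=\begin{pmatrix}\rho_\uparrow^{\rm NF}&0\\0&\rho_\downarrow^{\rm NF}\end{pmatrix}+\rho_{\uparrow\downarrow}L,\qquad L=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.\tag{23}
$$

At $q=0$, the total mass current is conserved. The symmetric matrix $\Pi(0,\xi)$ thus annihilates $(1,1)$ and is proportional to $L$. Since $w^{\sf T}Lw=m_r^{-2}$, the $f$-sum rule gives

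$$
\Pi(0,\xi\to0)=\mathcal WL,\qquad\mathcal W=\frac{2m_r^2}{\pi}\int_0^\infty d\omega\,\sigma_s^{\rm reg}(\omega).\tag{24}
$$

Each term in Eq. (22) is a positive semidefinite matrix that decreases with $\xi$. Hence $\Pi(q,0)-\Pi(q,\xi)$ is positive semidefinite. Taking $q\to0$ and then $\xi\to0$, we find that Eq. (23) minus Eq. (24) is positive semidefinite.

We evaluate this difference on the vector $(\rho_\downarrow^{\rm NF},-\rho_\uparrow^{\rm NF})/\rho^{\rm NF}$, where $\rho^{\rm NF}=\rho^{\rm NF}_\uparrow+\rho^{\rm NF}_\downarrow$. The result is

$$
\mathcal W\le\rho_{\uparrow\downarrow}+\frac{\rho_\uparrow^{\rm NF}\rho_\downarrow^{\rm NF}}{\rho^{\rm NF}}.\tag{25}
$$

If $\rho^{\rm NF}=0$, positivity forces both $\rho_\tau^{\rm NF}$ to vanish, and Eq. (25) holds without its last term.

Equations (23) and (24) also give

$$
D_s^{\rm D}-D_s^{\rm SF}=\pi\sum_\tau\frac{\rho_\tau^{\rm NF}}{m_\tau^2}+\frac{\pi(\rho_{\uparrow\downarrow}-\mathcal W)}{m_r^2}.
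$$

Inequality (25) is therefore equivalent to

$$
D_s^{\rm D}-D_s^{\rm SF}\ge\frac{\pi}{\rho^{\rm NF}}\Big(\frac{\rho_\uparrow^{\rm NF}}{m_\uparrow}-\frac{\rho_\downarrow^{\rm NF}}{m_\downarrow}\Big)^2.\tag{26}
$$

### B. Connection with the Andreev-Bashkin effect

We now show that these inequalities are saturated in the interacting superfluid.

At $T=0$, we use (A). A transverse current cannot create a single phonon. In a multiphonon state with energy below $\delta$, all momenta are $O(\delta)$. By Eq. (4), such states contribute $O(\delta^4)$ to Eq. (22), uniformly in $q$. Splitting the sum at $\omega_{ba}=\delta$ gives

$$
0\le\Pi(q,0)-\Pi(q,\xi)\le O(\delta^4)+\frac{\xi^2}{\delta^2}\,\Pi(q,0).
$$

Choosing $\delta\propto\sqrt\xi$ shows that the two limits commute. Hence $\rho_\tau^{\rm NF}=0$ and $\mathcal W=\rho_{\uparrow\downarrow}$, in agreement with the sum rule of Ref. [7].

At $T>0$, we use (B). Apply transverse vector potentials $A_\tau\propto e^{i\mathbf q\cdot\mathbf r+\xi t}$. At linear order, they do not excite the densities, the temperature, or the phases. The superfluid velocities are thus $v^{\rm SF}_\tau=-A_\tau/m_\tau$, and the force on an atom is $\xi m_\tau v_\tau^{\rm SF}$.

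With $\bar\tau$ denoting the opposite component, the three-fluid currents and the momentum balance are

$$
\begin{aligned}
m_\tau j_\tau&=m_\tau n_\tau v^{\rm SF}_\tau+\rho_\tau^{\rm NF}(v^{\rm NF}-v^{\rm SF}_\tau)-\rho_{\uparrow\downarrow}(v^{\rm SF}_\tau-v^{\rm SF}_{\bar\tau}),\\
\xi\sum_\tau m_\tau j_\tau&=\xi\sum_\tau m_\tau n_\tau v_\tau^{\rm SF}-\eta_{\rm sh}q^2v^{\rm NF},
\end{aligned}\tag{27}
$$

where $\eta_{\rm sh}$ is the shear viscosity. Dissipative corrections to the first line vanish as $q,\xi\to0$. Solving for the normal velocity gives

$$
v^{\rm NF}=\frac{\xi\sum_\tau\rho_\tau^{\rm NF}v_\tau^{\rm SF}}{\xi\rho^{\rm NF}+\eta_{\rm sh}q^2}.
$$

Linear response theory expresses the same currents as $m_\tau j_\tau=m_\tau n_\tau v_\tau^{\rm SF}-\sum_{\tau'}\Pi_{\tau\tau'}v^{\rm SF}_{\tau'}$. Comparison yields

$$
\Pi_{\tau\tau'}(q,\xi)\simeq\Pi_{\tau\tau'}(q\to0,0)-\frac{\xi\,\rho_\tau^{\rm NF}\rho_{\tau'}^{\rm NF}}{\xi\rho^{\rm NF}+\eta_{\rm sh}q^2}.\tag{28}
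$$

The off-diagonal element at $q=0$ is Eq. (25) with equality. We conclude that

$$
\boxed{\;\begin{aligned}
\rho_{\uparrow\downarrow}&=\frac{2m_r^2}{\pi}\int_0^\infty d\omega\,\sigma_s^{\rm reg}(\omega)-\frac{\rho_\uparrow^{\rm NF}\rho_\downarrow^{\rm NF}}{\rho^{\rm NF}},\\
D_s^{\rm D}&=D_s^{\rm SF}+\frac{\pi}{\rho^{\rm NF}}\Big(\frac{\rho_\uparrow^{\rm NF}}{m_\uparrow}-\frac{\rho_\downarrow^{\rm NF}}{m_\downarrow}\Big)^2 .
\end{aligned}\;}\tag{29}
$$

For a symmetric mixture, $D_s^{\rm D}=D_s^{\rm SF}$, and the last term in the first line equals $\rho^{\rm NF}/4$. The two relations found in Ref. [8] thus hold throughout the superfluid phase.

For an asymmetric mixture at low $T$, the bracket in the second line is the spin current carried by phonons drifting at unit velocity. It equals $\sum_\alpha M_{\alpha\alpha}\varrho_\alpha$. The difference of the weights is then of order $T^4$ and matches the weight of the conserved part of Eq. (20). In this case, the frequency integral must include the central peak of Eq. (21).

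Assumption (B) cannot be dropped. Two decoupled gases conserve their momenta separately, so they have $\mathcal W=\rho_{\uparrow\downarrow}=0$, and Eq. (25) is strict at $T>0$.

## V. Conclusion

We have expressed the low-energy spin conductivity of a binary Bose superfluid through two static functions, the energy density and the drag density. We have also obtained its dc limit and the relation between its spectral weights. Table I compares the results for a symmetric mixture with the Bogoliubov theory.

**Table I.** Low-frequency spin transport in a symmetric mixture.

| Quantity | Bogoliubov theory [8] | This work |
|---|---|---|
| Miscible phase, $T=0$ | $C_{\rm B}\omega^3$ | $C\omega^3$ at any coupling, Eq. (12) |
| $a_{\uparrow\downarrow}=a$, $T=0$ | $\propto\omega^2$ | $\omega^2/12\pi mc_d^3$ at any coupling |
| $a_{\uparrow\downarrow}=-a$, $T=0$ | $\propto\omega^2$ | $\propto\omega^3$, Eq. (15) |
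| $\sigma_s^{\rm reg}(0)$, miscible phase, low $T$ | $0$ | $\propto T^7$, Eq. (19) |
| $D_s^{\rm D}=D_s^{\rm SF}$ | weak coupling, low $T$ | whole superfluid phase, given (A) and (B) |

Several problems remain open. The line shape of the central peak in an asymmetric mixture requires a solution of the phonon Boltzmann equation. The SU(2) point at $T>0$ involves thermal magnons and is not covered by Eq. (19). Trapped and low-dimensional mixtures also need a separate treatment.

## Appendix A: Expansion in the gas parameter

For equal masses, the energy density including the Lee-Huang-Yang term is [14]

$$
\varepsilon=\frac{g_dn^2+g_ss_z^2}{2}+\frac{8m^{3/2}}{15\pi^2}\big(\mathcal E_d^{5/2}+\mathcal E_s^{5/2}\big).\tag{A1}
$$

Here $\mathcal E_{d,s}$ are the eigenvalues of the matrix $g_{\tau\tau'}\sqrt{n_\tau n_{\tau'}}$. Their sum is $(g_d+g_s)n$ and their product is $g_dg_s(n^2-s_z^2)$, so

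$$
\mathcal E_{d,s}=g_{d,s}n\pm\frac{g_dg_ss_z^2}{(g_d-g_s)n}+O(s_z^4).
$$

Let $\lambda=\sqrt{na_d^3/\pi}=(mg_dn)^{3/2}/8\pi^2n$. Differentiation at $s_z=0$ gives

$$
\varepsilon_{nn}=g_d[1+16\lambda(1+r^5)],\qquad\varepsilon_{ss}=g_s\Big[1+\frac{64\lambda}{3}\,\frac{1+r+r^2}{1+r}\Big].\tag{A2}
$$

At $g_d=0$, the first expression becomes $16g_s\sqrt{na^3/\pi}$. This gives the velocity used in Eq. (15).

The leading drag is known from Ref. [5]. In the form of Eq. (27) of Ref. [8], it gives

$$
y=1-\lambda h,\qquad y_1=1-\frac32\lambda h,\qquad h=\frac{64}{45}\frac{(1-r)^2(1+3r+r^2)}{1+r},\tag{A3}
$$

where $y_1$ follows from $\lambda\propto\sqrt n$. Thus $c_\alpha=v_\alpha(1+\lambda\beta_\alpha)$, with

$$
\beta_d=8(1+r^5),\qquad\beta_s=\frac{32(1+r+r^2)}{3(1+r)}-\frac h2 .
$$

The correction to the spin sound velocity was obtained in Ref. [7].

Expanding Eq. (12) to first order in $\lambda$ gives

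$$
\frac C{C_{\rm B}}=1+\lambda\Big[\frac{2(\beta_d-r\beta_s)+(2r-1)h}{1-r}-\beta_d-\beta_s-5\,\frac{\beta_d+r\beta_s}{1+r}\Big].\tag{A4}
$$

The apparent pole at $r=1$ cancels, and collecting terms yields Eq. (13). Equation (14) follows from $N(1)=3240$, $N'(1)=10360$, $r\simeq1-z$, and $a_d=a(1+z)/2$.

## Appendix B: Three-phonon contribution

### 1. The operator Y

At leading order in $\sqrt{na^3}$, we set $\rho_{\uparrow\downarrow}=0$ and keep only the first term of Eq. (A1). Define $\eta_d=\delta n/n$, $\eta_s=s_z/n$, $\varphi_d=\theta/m$, $\varphi_s=\phi/m$, and $\mathbf u_\alpha=\nabla\varphi_\alpha$. Up to a constant in $\dot\varphi_d$, the equations of motion are

$$
\begin{aligned}
\dot\eta_d&=-\nabla\cdot[(1+\eta_d)\mathbf u_d+\eta_s\mathbf u_s],&\dot\varphi_d&=-v_d^2\eta_d-\tfrac12(u_d^2+u_s^2),\\
\dot\eta_s&=-\nabla\cdot[(1+\eta_d)\mathbf u_s+\eta_s\mathbf u_d],&\dot\varphi_s&=-v_s^2\eta_s-\mathbf u_d\cdot\mathbf u_s .
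\end{aligned}\tag{B1}
$$

The spin current is $\mathbf J_s=n\int(\eta_s\mathbf u_d+\eta_d\mathbf u_s)$.

Let $\mathbf X_1=\int\varphi_s\mathbf u_d$ and $\mathbf X_2=\int\eta_s\nabla\nabla^{-2}\eta_d$. Equation (B1) gives

$$
\dot{\mathbf X}_1=\int(v_d^2\eta_d\mathbf u_s-v_s^2\eta_s\mathbf u_d)+\mathbf Y_1,\qquad\dot{\mathbf X}_2=\int(\eta_d\mathbf u_s-\eta_s\mathbf u_d)+\mathbf Y_2 .
$$

With the longitudinal projector $\mathcal P=\nabla\nabla^{-2}\nabla\cdot$, the cubic terms are

$$
\begin{aligned}
\mathbf Y_1&=\int\big[\tfrac12(u_d^2+u_s^2)\mathbf u_s-(\mathbf u_d\cdot\mathbf u_s)\mathbf u_d\big],\\
\mathbf Y_2&=\int\big[\eta_d\mathcal P(\eta_d\mathbf u_s+\eta_s\mathbf u_d)-\eta_s\mathcal P(\eta_d\mathbf u_d+\eta_s\mathbf u_s)\big].
\end{aligned}\tag{B2}
$$

It follows that $\mathbf J_s=\dot{\mathbf X}-\mathbf Y$, where

$$
\mathbf Y=n\,\frac{2\mathbf Y_1-(v_d^2+v_s^2)\mathbf Y_2}{v_d^2-v_s^2}\tag{B3}
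$$

and $\mathbf X$ is the same combination of $\mathbf X_1$ and $\mathbf X_2$. Operator ordering does not affect the three-phonon matrix elements.

### 2. Phase space

Give each phonon $i=1,2,3$ a signed frequency $\omega_i=Tx_i$ and a unit vector $\mathbf l_i=v_i\mathbf k_i/\omega_i$. For each wave, $\mathbf u=v_i\mathbf l_i\eta$. By Eq. (4), the correlation function of $\eta$ has the weight

$$
\frac{k_i}{4mnv_i}\,\frac{e^{x_i/2}}{\sinh(|x_i|/2)}.
$$

Let $\mathbf W$ be the coefficient of the product of the three $\eta$ amplitudes in the integrand of $\mathbf Y/n$. We apply Wick's theorem to Eq. (18). Contractions within one $\mathbf Y$ leave a field at zero momentum and drop out. The factors $e^{x_i/2}$ cancel by energy conservation.

The momentum integral reduces to $8\pi^2\int\prod_ik_i\,dk_i$ over the lengths that form a triangle. This gives

$$
\begin{gathered}
\sigma_s^{\rm reg}(0)=\frac{T^7}{1536\pi^3m^3n}\sum_{sss,\,dds}\frac1{S\,(v_1v_2v_3)^4}\int_\triangle d\Phi\,|\mathbf W|^2,\\
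d\Phi=\delta(x_1+x_2+x_3)\prod_{i=1}^3\frac{x_i^2\,dx_i}{\sinh(|x_i|/2)}.
\end{gathered}\tag{B4}
$$

The symmetry factor is $S=6$ for $sss$ and $S=2$ for $dds$. The integrand vanishes when any $x_i\to0$, so very soft phonons, for which collisions matter, do not contribute at this order.

The unrestricted integral has six equivalent sign sectors. With $f(x)=1/(e^x-1)$, we have $\int d\Phi=48I$, where

$$
I=\int_0^\infty\!dx\int_0^\infty\!dx'\,x^2x'^2(x+x')^2f(x)f(x')[1+f(x+x')].
$$

The product of Bose factors equals $\sum_{j,l\ge1}\min(j,l)\,e^{-jx-lx'}$. In terms of $\zeta(a,b)=\sum_{j>l\ge1}j^{-a}l^{-b}$, termwise integration gives

$$
I=96[\zeta(7)+\zeta(5,2)+\zeta(3,4)]+72[\zeta(7)+2\zeta(4,3)].
$$

The required Euler sums are [18]

$$
\begin{aligned}
\zeta(5,2)&=5\zeta(2)\zeta(5)+2\zeta(3)\zeta(4)-11\zeta(7),\\
\zeta(4,3)&=17\zeta(7)-10\zeta(2)\zeta(5),\\
\zeta(3,4)&=\zeta(3)\zeta(4)-\zeta(7)-\zeta(4,3).
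\end{aligned}
$$

They yield $I=288\zeta(3)\zeta(4)-168\zeta(7)$.

### 3. Amplitudes

For three spin phonons, the convexity of the Bogoliubov dispersion ensures the triangle condition for all frequencies. As $T\to0$, the three directions tend to a common $\mathbf l$. The integrands of $2\mathbf Y_1$ and $\mathbf Y_2$ become $v_s^3\eta_s^3\mathbf l$ and $-v_s\eta_s^3\mathbf l$. Hence

$$
\mathbf W_{sss}=6v_s\frac{1+2\gamma}{1-\gamma}\,\mathbf l .\tag{B5}
$$

For the mixed process, let phonons 1 and 2 belong to the density branch. Energy and momentum conservation give

$$
\mu\equiv\mathbf l_1\cdot\mathbf l_2=1+\frac{(1-\gamma)x_3^2}{2\gamma x_1x_2},
$$

and the triangle condition is $|\mu|\le1$.

Choose orthonormal vectors $\hat{\mathbf a},\hat{\mathbf b}$ such that $\mathbf l_{1,2}=p\hat{\mathbf a}\pm\sqrt{1-p^2}\,\hat{\mathbf b}$, with $p^2=(1+\mu)/2$. Momentum conservation along $\hat{\mathbf a}$ gives $\mathbf l_3=rp\hat{\mathbf a}+t\hat{\mathbf b}$, with $t^2=1-\gamma p^2$. The coefficients in Eq. (B2) are then

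$$
\begin{aligned}
\mathbf Y_1:\quad&v_d^3r\big[\mu\mathbf l_3-(\mathbf l_1\cdot\mathbf l_3)\mathbf l_2-(\mathbf l_2\cdot\mathbf l_3)\mathbf l_1\big]=v_d^3r(-rp\hat{\mathbf a}+t\hat{\mathbf b}),\\
\mathbf Y_2:\quad&v_d\sum_{i=1,2}\big[(r\,\mathbf l_i\cdot\mathbf l_3+\mu)\mathbf l_i-(\mathbf l_i\cdot\mathbf l_3)\mathbf l_3\big]=2v_d\mu(p\hat{\mathbf a}-rt\hat{\mathbf b}).
\end{aligned}
$$

Equation (B3) gives $|\mathbf W_{dds}|^2=4v_d^2R/(1-\gamma)^2$, where

$$
R=p^2[\gamma+(1+\gamma)\mu]^2+\gamma(1-\gamma p^2)[1+(1+\gamma)\mu]^2 .\tag{B6}
$$

We define

$$
I_d(\gamma)=\frac1{48}\int_{|\mu|\le1}d\Phi\,R.\tag{B7}
$$

This integral converges because $R$ is bounded, and it is nonnegative because $R\propto|\mathbf W_{dds}|^2$. Substituting Eqs. (B5)–(B7) into Eq. (B4) gives Eq. (19).

### 4. Check against known damping rates

Suppose that the splitting of the branches is smaller than the curvature of their dispersion, but larger than the damping. All collinear processes are then allowed, and $\gamma\simeq\mu\simeq1$ gives $R=9$. Equation (B4) becomes

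$$
\sigma_s^{\rm reg}(0)=\frac{9IT^7}{16\pi^3m^3nv_s^8(v_d-v_s)^2}.\tag{B8}
$$

In this limit, $\mathbf X$ is, up to a sign, $i\sum_{\mathbf k}\hat{\mathbf k}\,(b^\dagger_{\mathbf k\uparrow}b_{\mathbf k\downarrow}-{\rm h.c.})/m(v_d-v_s)$. Here $b_{\mathbf k\tau}$ are the phonons of the two nearly decoupled gases. Each term decays at the Beliaev-Landau rate of a gas of density $n/2$ [19],

$$
\Gamma_k=\frac{9}{16\pi mn}\Big[\int_0^kdq\,q^2(k-q)^2(1+f_q+f_{k-q})+2\int_0^\infty dq\,q^2(k+q)^2(f_q-f_{k+q})\Big],
$$

where $f_q=f(v_sq/T)$. The operator $\mathbf Y$ is the corresponding random force, so Eq. (18) gives

$$
\sigma_s^{\rm reg}(0)=\frac{2}{3m^2T(v_d-v_s)^2}\int\frac{d\mathbf k}{(2\pi)^3}\,f_k(1+f_k)\Gamma_k .
$$

Since $\int dk\,k^2f_k(1+f_k)\Gamma_k=27I(T/v_s)^8/16\pi mn$, this reproduces Eq. (B8).
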